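\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\b{\beta}
\def\c{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\m{\mu}
\def\s{\sigma}
\def\x{\xi}
\def\z{\zeta}
\def\re{\mathbb{R}}
\def\ze{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Th{\mathcal{T}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\pa{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The sharp range of uniform resolvent estimates for the discrete Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 3$, we determine all pairs $(p,q)$ such that the resolvent of the discrete Laplacian is bounded from $l^p(\ze^d)$ to $l^q(\ze^d)$ uniformly in the spectral parameter. This includes the endpoint $(4/3,4)$ in dimension four. In odd dimensions we also determine all such pairs away from the thresholds, and in dimension three we prove the threshold estimate conjectured by Taira. The main tool is a weak type bound for the resolvent kernel.
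\end{abstract}

\section{Introduction}

Let $d\geq 3$ and let
\begin{align*}
H_0u(x)=2d\,u(x)-\sum_{|y-x|=1}u(y),\quad x\in\ze^d,
\end{align*}
be the discrete Laplacian. Under the Fourier transform $\hat u(\x)=\sum_xe^{-ix\cdot\x}u(x)$, it becomes multiplication by $2d-2h(\x)$, where
\begin{align*}
h(\x)=\sum_{j=1}^d\cos\x_j,\quad \x\in\T^d=\re^d/2\pi\ze^d.
\end{align*}
The level sets of $h$ are the Fermi surfaces. The critical points of $h$ are the points of $\{0,\pi\}^d$. The corresponding energies $0,4,\dots,4d$ of $H_0$ are the thresholds; $0$ and $4d$ are elliptic and the others are hyperbolic. We put
\begin{align*}
R_0(z)=(H_0-z)^{-1},\quad D_\e=\{z\in\mathbb{C}\mid |z-4k|\geq\e\ \text{ for }k=0,\dots,d\}.
\end{align*}
We write $\a=1/p$ and $\b=1/q$ throughout, and we call $q=p'$ the diagonal case.

On $\re^d$, the operator $(-\Delta-z)^{-1}$ is bounded from $L^p$ to $L^q$ uniformly in $|z|=1$, $z\neq1$, exactly when
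\begin{align*}
\frac2{d+1}\leq\a-\b\leq\frac2d,\quad \a>\frac{d+1}{2d},\quad \b<\frac{d-1}{2d}
\end{align*}
(\cite{KRS}, \cite{G}). The non-elliptic case is settled in \cite{JKL}. On the lattice, the Fermi surfaces have degenerate and singular points, and the sharp results so far concern the diagonal case. After the work of Korotyaev and M\o ller \cite{KM} and of Tadano and Taira \cite{TT}, Taira \cite{T1} treated $d=3$. He obtained uniform bounds for $p\leq 5/4$ on $D_\e\setminus\re$ and for $p\leq 6/5$ on $\mathbb{C}\setminus\re$, and he conjectured a rate of blow-up at the thresholds. Recently Chen \cite{Ch} found the sharp diagonal ranges for $d\geq5$. For $d=4$, he proved uniform bounds for $p<4/3$ and a bound with a logarithmic loss at $p=4/3$. He also showed that $p\leq26/19$ is necessary away from the thresholds.

Off the diagonal, for $d=3$ and on $D_\e\setminus\re$, the range $\a-\b\geq3/5$, $\a>5/7$, $\b<2/7$ is obtained in \cite{T1} by means of \cite{T2}. See \cite{CS} for surfaces whose Gauss map has only folds and cusps. These results leave three questions open.
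\begin{itemize}
\item What is the full range of $(p,q)$?
\item What are the sharp diagonal estimates in dimension four?
\item Is the conjecture in \cite{T1} true?
\end{itemize}
The following two theorems address them.

\begin{thm}\label{main}
Let $d\geq3$ and $p,q\in[1,\infty]$.

\noindent$(i)$ $($Away from the thresholds$)$ Consider the assertion
\begin{align}\label{away}
\sup_{z\in D_\e\setminus\re}\|R_0(z)\|_{B(l^p(\ze^d),l^q(\ze^d))}<\infty\quad\text{for every }\e>0.
\end{align}
If $d$ is odd, then \eqref{away} holds if and only if
\begin{align}\label{pent}
\a-\b\geq\frac3{d+2},\quad \a>\frac{d+1}{2d},\quad\b<\frac{d-1}{2d}.
\end{align}
If $d=4$ and $q=p'$, then \eqref{away} holds if and only if $p\leq 26/19$.

\noindent$(ii)$ $($All energies$)$ Put $\b_3=2/7$, and $\b_d=(d-1)/(2d)$ for $d\geq4$. Then
\begin{align*}
\sup_{z\in\mathbb{C}\setminus\re}\|R_0(z)\|_{B(l^p(\ze^d),l^q(\ze^d))}<\infty
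\end{align*}
if and only if
\begin{gather}
\a-\b\geq\max\Big\{\frac2d,\frac3{d+2}\Big\},\quad\a>1-\b_d,\quad\b<\b_d,\label{c1}\\
d\a-(3d-2)\b\geq4-d,\quad(3d-2)\a-d\b\geq d+2,\label{c2}
\end{gather}
where the inequalities in \eqref{c2} are required to be strict when $\a-\b=2/d$.
\end{thm}

\begin{thm}\label{conj}
Let $d=3$ and $6/5\leq p\leq5/4$. Then
\begin{align*}
\|R_0(z)\|_{B(l^p(\ze^3),l^{p'}(\ze^3))}\leq C\prod_{k=0}^3|z-4k|^{\frac32(\frac1p-\frac1{p'})-1}\quad\text{for}\quad z\in\mathbb{C}\setminus\re.
\end{align*}
The exponent is optimal at each of the four thresholds.
\end{thm}

\begin{rem}
The closure of the range in Theorem \ref{main} $(ii)$ is a polygon, symmetric under $(\a,\b)\mapsto(1-\b,1-\a)$. Its vertices with $\a+\b>1$ are
\begin{align*}
d=3:&\quad(1,\tfrac27),\ (\tfrac{11}{12},\tfrac14),&
d=4:&\quad(1,\tfrac38),\ (\tfrac{15}{16},\tfrac38),\ (\tfrac56,\tfrac13),\\
d=5:&\quad(1,\tfrac25),\ (\tfrac{21}{25},\tfrac25),\ (\tfrac{23}{28},\tfrac{11}{28}),&
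d\geq6:&\quad(1,\b_d),\ (\b_d+\tfrac3{d+2},\b_d).
\end{align*}
Condition \eqref{c2} comes from the hyperbolic thresholds, where the Fermi surface is a cone up to a quartic correction. It follows from \eqref{c1} when $d\geq6$.
\end{rem}

\begin{rem}
By \cite[Lemma A.1]{T1}, Theorem \ref{main} $(ii)$ shows that
\begin{align*}
\sup_{z\in\mathbb{C}\setminus\re}\|W_1R_0(z)W_2\|_{B(l^2)}\leq C\|W_1\|_{l^r}\|W_2\|_{l^r}
\end{align*}
holds exactly for $r\leq\min\{d,2(d+2)/3\}$. The case $d=r=4$ removes the logarithmic loss in \cite{Ch}. Together with \cite{Ch}, Theorem \ref{main} settles the diagonal case in all dimensions $d\geq3$, both with and without the thresholds.
\end{rem}

\begin{rem}
The conjecture in \cite[Section 1]{T1} is written for $1\leq p\leq5/4$. It has to be read with $p\geq6/5$: for smaller $p$ the right hand side vanishes at $z=0$, while $\langle R_0(z)\d_0,\d_0\rangle$ has a positive limit as $z\uparrow0$. By H\"older's inequality, Theorem \ref{conj} gives the Keller type bound anticipated in \cite{T1}. Namely, if $3/2\leq s\leq5/3$, $V\in l^s(\ze^3)$, and $z\notin[0,12]$ is an eigenvalue of $H_0+V$, then $\prod_k|z-4k|^{s-3/2}\leq C\|V\|_{l^s}^s$.
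\end{rem}

Pointwise Fourier decay of the surface measure, the tool of \cite{T1} and \cite{Ch}, does not reach the whole range. We complement it by a sharp weak $L^r$ bound for the kernel, which comes from the size of the set where the curvature is small. A related $L^4$ estimate, with logarithmic losses, for $d=3$ and non-exceptional energies, is due to Erd\H os and Salmhofer \cite{ES}. As in \cite{KM}, we write the kernel as a time integral of a product of one-dimensional propagators; \cite{Ch} uses a similar factorization. We avoid logarithmic losses by a Littlewood--Paley decomposition, a device used for endpoint restriction estimates in \cite{IM}. The interpolation scheme is that of \cite{B}, \cite{BS}, \cite{G} and \cite{JKL}.

We do not determine the off-diagonal range of \eqref{away} for even $d$. Our proof shows that \eqref{pent} is sufficient in that case too. A natural guess for the sharp range is \eqref{pent} with $3/(d+2)$ replaced by $6/(2d+5)$.

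\section{Preliminaries, reduction to kernel estimates}

We have $R_0(z)=-\frac12R(\z)$, where $R(\z)=(h(D)-\z)^{-1}$ and $\z=d-z/2$. The thresholds become $\Th=\{-d,-d+2,\dots,d\}$. By complex conjugation, we may assume $\z=E-i\eta$ with $\eta>0$. We put
\begin{align*}
\e(\z)=\min\{1,\dist(\z,\Th)\}.
\end{align*}
Implicit constants depend only on $d$ and the exponents, and also on $\e$ when we write $\lesssim_\e$.

\subsection{Frequency localization}

Let $m$ be a bounded function supported in a unit cube of $\re^d$, and let $m^{\rm per}$ be its periodization. Then
\begin{align}\label{transfer}
\|m^{\rm per}(D)\|_{B(l^p(\ze^d),l^q(\ze^d))}\sim\|m(D)\|_{B(L^p(\re^d),L^q(\re^d))}.
\end{align}
Indeed, let $\hat\phi$ be real and smooth, equal to $1$ on the cube and supported in its double, and put $Su=\sum_nu(n)\phi(\cdot-n)$. Then $S$ and $S^*$ are bounded for every Lebesgue exponent, $m^{\rm per}(D)=S^*m(D)S$, and $m(D)=Sm^{\rm per}(D)S^*$.

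For an interval $I$, we denote its concentric dilates by $2I$ and $3I$. A function $\chi$ is adapted to $I$ if it is supported in $I$, $0\leq\chi\leq1$, and $|\chi^{(n)}|\leq C_n|I|^{-n}$ for all $n$. We call a box $Q=I_1\times\dots\times I_d$ with sides at most $1$ \emph{admissible} if there are numbers $1\geq\m_1\geq\dots\geq\m_d=:\m>0$ and $\rho=(1-\m^2)^{1/2}>0$ such that
\begin{align}\label{adm}
|I_j|\sim\rho\m_j,\qquad|\cos|\sim\m_j\ \text{ and }\ |\sin|\lesssim\rho\ \text{ on }3I_j,\qquad|\sin|\sim\rho\ \text{ on }3I_d.
\end{align}
The implicit constants in \eqref{adm} are fixed by the next proof. With $\chi_j$ adapted to $I_j$, we put $\chi_Q(\x)=\prod_j\chi_j(\x_j)$ and $R_Q(\z)=\chi_Q(D)R(\z)$. This operator is regarded as acting on $\re^d$.

\begin{lem}\label{LP}
For $1<p\leq2\leq q<\infty$, we have
\begin{align*}
\|R(\z)\|_{B(l^p,l^q)}\lesssim\sup_{Q\ \mathrm{admissible}}\|R_Q(\z)\|_{B(L^p,L^q)}.
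\end{align*}
\end{lem}

\begin{proof}
Cover $\T\setminus\frac\pi2\ze$ by Whitney intervals $I$, with $|I|\sim\dist(I,\frac\pi2\ze)\geq10|I|$ and with bounded overlap of the $3I$. Take an adapted partition of unity. Products give a partition $\{\chi_Q\}$ of $\T^d$ up to a null set. Let $\tilde\chi_Q$ be a product cutoff adapted to $3Q$ and equal to $1$ on $Q$. For any choice of signs, $\sum\pm\tilde\chi_Q$ satisfies the Marcinkiewicz multiplier condition with respect to the points of $\frac\pi2\ze$ in each variable. By the inequalities of Khintchine and Minkowski,
\begin{align*}
\sum_Q\|\tilde\chi_Q(D)f\|_{l^s}^2\lesssim\|f\|_{l^s}^2,\quad1<s\leq2.
\end{align*}
We apply this with $s=p$ and $s=q'$ to
\begin{align*}
\langle R(\z)f,g\rangle=\sum_Q\langle\chi_Q(D)R(\z)\tilde\chi_Q(D)f,\tilde\chi_Q(D)g\rangle.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{transfer}, the claim holds with the supremum taken over the Whitney boxes.

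Let $c_j$ be the centers of the sides of a Whitney box $Q$. We permute the coordinates so that $\m_j=|\cos c_j|$ is non-increasing. Then $|I_j|\sim\m_j|\sin c_j|$ and $|\sin c_j|\leq\rho=|\sin c_d|$. Whenever $|\sin c_j|\leq\rho/100$, we replace $I_j$ by the interval of radius $\rho/10$ around the nearest point of $\pi\ze$, with a cutoff equal to $1$ on the old interval. The new box $Q'$ is admissible and $R_Q=\chi_Q(D)R_{Q'}$. Since the kernel of $\chi_Q(D)$ is bounded in $L^1$, the lemma follows.
\end{proof}

\subsection{Kernel estimates}

Let $T$ run over $1,2,4,\dots$. Take a smooth partition $1=\sum_T\psi_T$ on $[0,\infty)$, where $\psi_1$ is supported in $[0,2]$ and, for $T\geq2$, $\psi_T=\psi(\cdot/T)$ is supported in $[T/2,2T]$. Then
\begin{align*}
R_Q(\z)=-i\sum_Tm_T(D),\quad m_T(\x)=\chi_Q(\x)\int_0^\infty\psi_T(t)e^{it(h(\x)-\z)}dt.
\end{align*}
Integration by parts gives
\begin{align}\label{mT}
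|m_T|\leq C_N\chi_QT(1+T|h-\z|)^{-N}
\end{align}
for $N=1$, and for every $N$ if $T\geq2$. Let $K_T$ be the convolution kernel of $m_T(D)$. The upper bounds in our theorems follow from the next result.

\begin{thm}\label{ker}
The following estimates are uniform in $T$, $\z$ and the admissible box $Q$.

\noindent$(i)$ $\|K_T\|_\infty\lesssim T^{-k}$ with $k=\min\{\frac{d-2}2,\frac{d-1}3\}$. If $\rho\leq1/2$, this holds with $k=\frac{d-2}2$.

\noindent$(ii)$ If $d=3$, then $\|K_T\|_\infty\lesssim\e(\z)^{-1/6}T^{-2/3}$. If $d=4$ and $\e(\z)\geq\e$, then $\|K_T\|_\infty\lesssim_\e T^{-7/6}$.

\noindent$(iii)$ For $r=\min\{4,\frac{d+2}2\}$, we have
\begin{align}\label{weak}
\|K_T\|_{L^{r,\infty}}\lesssim T^{\frac dr-\frac{d-1}2}.
\end{align}
If $d=5$ and $\rho\geq1/2$, then \eqref{weak} also holds with $r=4$.

\noindent$(iv)$ If $\e(\z)\geq\e$, then \eqref{weak} holds with $r=4$ and a constant depending on $\e$.
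\end{thm}

\subsection{Interpolation}

For a convolution operator $U$ and $P=(\a,\b)$, let $[U]_P$ be the best constant in
\begin{align*}
|\langle Uf,g\rangle|\leq C|F|^\a|G|^{1-\b}\quad\text{for}\quad|f|\leq1_F,\ |g|\leq1_G.
\end{align*}
We have $[U]_P=[U]_{P'}$ for $P'=(1-\b,1-\a)$. For $1<r\leq\infty$, the number $[U]_{(1,1/r)}$ is controlled by the $L^{r,\infty}$ norm of the kernel. We use Bourgain's summation argument \cite{B}. If $[U_T]_{P_0}\leq M_0T^{e_0}$ and $[U_T]_{P_1}\leq M_1T^{-e_1}$ with $e_0,e_1>0$, then
\begin{align}\label{sum}
\Big[\sum_TU_T\Big]_{(1-\theta)P_0+\theta P_1}\lesssim M_0^{1-\theta}M_1^\theta,\quad\theta=\frac{e_0}{e_0+e_1}.
\end{align}
This is just the inequality $\sum_T\min\{aT^{e_0},bT^{-e_1}\}\lesssim a^{1-\theta}b^\theta$.

\begin{lem}\label{interp}
Let $k>0$ and $\c=1/(k+1)$. Suppose that $\|K_T\|_\infty\leq MT^{-k}$ for all $T$ and all spectral parameters $\z-is$ with $s\geq0$.

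\noindent$(i)$ We have $[R_Q(\z)]_X\lesssim M^\c$, where $X=(\c+\frac k{2k+1},\frac k{2k+1})$.

\noindent$(ii)$ Suppose in addition that $M\lesssim1$ and that \eqref{weak} holds with some $r>\frac{2d}{d-1}$. Then $[R_Q(\z)]_Y\lesssim1$, where $Y$ is the point with $\b=\frac{d-1}{2d}$ on the segment from $(\frac{1+\c}2,\frac12)$ to $(1,\frac1r)$.
\end{lem}

\begin{proof}
We have $[m_T(D)]_{(1/2,1/2)}\lesssim T$ and $[m_T(D)]_{(1,0)}\leq MT^{-k}$. By \eqref{sum},
\begin{align*}
|\langle R_Q(\z-is)f,f\rangle|\lesssim M^\c|F|^{1+\c}\quad\text{for}\quad|f|\leq1_F,\ s\geq0.
\end{align*}
Put $\z'=\z-i/T$. By \eqref{mT},
\begin{align*}
|m_T|^2\lesssim\chi_Q|h-\z'|^{-2}\leq T\chi_Q\,|\mathrm{Im}\,(h-\z')^{-1}|,
\end{align*}
and this imaginary part has constant sign. Hence $\|m_T(D)f\|_2^2\lesssim TM^\c|F|^{1+\c}$, which gives
\begin{align*}
[m_T(D)]_{(\frac{1+\c}2,\frac12)}\lesssim M^{\c/2}T^{1/2}.
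\end{align*}
Combining this with the bound at $(1,0)$ in \eqref{sum} gives $(i)$. Combining it with \eqref{weak} gives $(ii)$, since at both ends of the segment the exponent of $T$ is $d\b-\frac{d-1}2$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{conj}]
A point of the stated ranges with $\a=1$ or $\b=0$ stays in the range when $\a$ is slightly decreased or $\b$ is slightly increased, respectively. Since the spaces $l^p$ are nested, we may assume $1<p<2<q<\infty$. By Lemma \ref{LP}, it suffices to bound $R_Q(\z)$ uniformly in $Q$.

Suppose that $[R_Q(\z)]_P\lesssim1$ at both ends of a segment of finite positive slope in $\{\a>\b\}$. By the Marcinkiewicz interpolation theorem \cite[Chapter V]{SW}, $R_Q(\z)$ is then of strong type at each interior point $(\a_0,\b_0)$ of the segment. By Bernstein's inequality, it is also of strong type whenever $\a\geq\a_0$ and $\b\leq\b_0$. We say that the segment covers these points $(\a,\b)$.

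We begin with Theorem \ref{main} $(ii)$. Theorem \ref{ker} $(i)$, $(iii)$ and Lemma \ref{interp} give $[R_Q(\z)]_X+[R_Q(\z)]_Y\lesssim1$ in the following cases:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
&$k$&$r$&$X$&$Y$\\\hline
$d=3$&$\frac12$&$\frac52$&$(\frac{11}{12},\frac14)$&$(1,\frac27)$\\
$d=4$&$1$&$3$&$(\frac56,\frac13)$&$(\frac{15}{16},\frac38)$\\
$d=5$, $\rho\leq\frac12$&$\frac32$&$\frac72$&$(\frac{31}{40},\frac38)$&$(\frac{21}{25},\frac25)$
\end{tabular}
\end{center}
For $d=3$, the bound at $Y$ does not use Lemma \ref{interp} $(ii)$. It follows from \eqref{sum} and the bounds $T^{1/5}$ at $(1,\frac25)$ and $T^{-1/2}$ at $(1,0)$. In each row, $XX'$ lies on $\a-\b=2/d$, $XY$ lies on $d\a-(3d-2)\b=4-d$, and $Y$ has height $\b_d$. The strictness requirement in \eqref{c2} excludes $X$ and $X'$. Hence the segments $Y'X'$, $X'X$ and $XY$ cover the whole range.

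It remains to treat $d\geq6$, and $d=5$ with $\rho\geq1/2$. Here we can take $k=\frac{d-1}3$ and $r=4$. Then $\c=\frac3{d+2}$, and $Y$ has weight $2/d$ on $(1,\frac14)$, so that
\begin{align*}
Y=\Big(\frac{d-1}{2d}+\frac3{d+2},\frac{d-1}{2d}\Big).
\end{align*}
The segment $Y'Y$ covers \eqref{pent}, which in these dimensions is the same as \eqref{c1}.

Now let $\e(\z)\geq\e$, and note that $\e(\z-is)\geq\e(\z)$ for $s\geq0$. By Theorem \ref{ker} $(i)$, $(ii)$ and $(iv)$, we can take $k=\frac{d-1}3$ and $r=4$ in every dimension. So \eqref{pent} implies \eqref{away}. For $d=4$ we can also take $k=7/6$, and the midpoint of $XX'$ is then $(\frac{19}{26},\frac7{26})$. This proves the sufficiency in Theorem \ref{main} $(i)$.

Finally, let $d=3$, $k=2/3$ and $M=C\e(\z)^{-1/6}$. The midpoint of $XX'$ is $(\frac45,\frac15)$, so that $\|R(\z)\|_{B(l^{5/4},l^5)}\lesssim\e(\z)^{-1/10}$. Interpolating with the uniform bound from $l^{6/5}$ to $l^6$, we obtain Theorem \ref{conj} for bounded $z$. For large $z$ it follows from $\|R_0(z)\|_{B(l^2)}\lesssim|z|^{-1}$.
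\end{proof}

Sections \ref{secosc}--\ref{secproof} prove Theorem \ref{ker}. The lower bounds are proved in Appendix \ref{app}.

\section{Some one-dimensional oscillatory integrals}\label{secosc}

For an amplitude $g$ on an interval, we write $\|g\|_*=\|g\|_\infty+\|g'\|_1$.

\begin{lem}\label{vdc}
Let $n\geq2$ and let $\Phi$ be smooth and real on an interval $J$. Suppose that $J$ splits into $N$ intervals on each of which $\Phi',\dots,\Phi^{(n)}$ are monotone. The following hold with constants depending on $n$ and $N$.

\noindent$(i)$ For every $L>0$,
\begin{align*}
\Big|\int_Je^{i\Phi}g\,dt\Big|\lesssim\|g\|_*\Big(L+\big|\{t\in J\mid|\Phi^{(k)}(t)|\leq L^{-k}\text{ for }1\leq k\leq n\}\big|\Big).
\end{align*}
$(ii)$ If $|J|\lesssim\ell$ and $\sum_{k=1}^n\ell^k|\Phi^{(k)}|\geq\Lambda\geq0$ on $J$, then the integral is $O(\|g\|_*\ell(1+\Lambda)^{-1/n})$.
\end{lem}

\begin{proof}
The complement of the set in $(i)$ splits into boundedly many intervals on each of which $\Phi'$ is monotone and $|\Phi^{(k)}|\geq L^{-k}$ for one $k$. By van der Corput's lemma \cite[Chapter VIII, \S1]{S}, each contributes $O(\|g\|_*L)$. Part $(ii)$ is trivial for $\Lambda\leq1$. Otherwise we take $L=2n\ell\Lambda^{-1/n}$, which makes the set in $(i)$ empty.
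\end{proof}

The derivatives of the phases used below are semialgebraic functions, of bounded complexity, of $t$ or of $\sin\x$. Hence $N$ is always bounded in terms of $d$.

Fix an admissible box and $T\geq2$. We have
\begin{align}\label{prod}
K_T(x)=\int\psi_T(t)e^{-it\z}\prod_{j=1}^du_j(t,x_j)\,dt,\quad u_j(t,y)=\frac1{2\pi}\int e^{i(y\x+t\cos\x)}\chi_j(\x)\,d\x.
\end{align}
We put $\l=T\rho^2\m^3$, $\ell=T\m^2$ and $J_j(y)=\{t\in[T/2,2T]\mid y/t\in\sin(2I_j)\}$. Each $J_j(y)$ is an interval.

\begin{lem}\label{oned}
Let $t\in[T/2,2T]$.

\noindent$(i)$ $|u_j|\lesssim\min\{\rho\m_j,(T\m_j)^{-1/2}\}\leq\rho^{1/3}T^{-1/3}$.

\noindent$(ii)$ For $t\in J_j(y)$, define $\x\in2I_j$ by $y=t\sin\x$, and write $u_j=e^{i(y\x+t\cos\x)}g_j(t,y)$. Then $|\pa_tg_j|\lesssim(T\m_j)^{-1/2}(T\m_j^2)^{-1}$.

\noindent$(iii)$ For $t\notin J_j(y)$, we have $|u_j|\lesssim(T\m_j)^{-1/2}(1+\l)^{-1/2}$.

\noindent$(iv)$ We have $|J_d(y)|\lesssim\ell$, and
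\begin{align*}
\int_{[T/2,2T]\setminus J_d(y)}|u_d|\,dt\lesssim\rho^{-1},\quad\int_{T/2}^{2T}|u_d|\,dt\lesssim\rho^{-1}(1+\l)^{1/2}.
\end{align*}
\end{lem}

\begin{proof}
Part $(i)$ combines the trivial bound with van der Corput's lemma. Let $\d=|I_j|\sim\rho\m_j$, and let $c_j$ be the center of $I_j$.

$(ii)$ We have $2\pi g_j=\int e^{it\Psi}\chi_j(\x+s)\,ds$, where $\Psi=\cos(\x+s)-\cos\x+s\sin\x$. Since $t\pa_t\x=-\tan\x$, a computation gives
\begin{align*}
2\pi\pa_tg_j=\int e^{it\Psi}\Big(i\frac{\cos s-1}{\cos\x}\chi_j(\x+s)-\frac{\tan\x}t\chi_j'(\x+s)\Big)ds.
\end{align*}
On the support, $\pa_s\Psi=s\Psi_1$ with $|\Psi_1|\sim\m_j$ and $|\pa_s^n\Psi_1|\lesssim1\lesssim\m_j\d^{-n}$ for $n\geq1$. We integrate the first term by parts once. Then both terms have amplitudes with $\|\cdot\|_*\lesssim(T\m_j^2)^{-1}$. As $|t\pa_s^2\Psi|\sim T\m_j$, van der Corput's lemma gives the claim.

$(iii)$ For $t\notin J_j(y)$ and $\x\in I_j$, we have $|y-t\sin\x|\sim|y-t\sin c_j|\gtrsim T\m_j\d$. The derivatives of the phase of order $n\geq2$ are $O(T\m_j\d^{2-n})$. Integration by parts yields
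\begin{align}\label{tail}
|u_j|\lesssim\d(1+\d|y-t\sin c_j|)^{-2}\lesssim\d(1+T\m_j\d^2)^{-2}.
\end{align}
Since $T\m_j\d^2\gtrsim\l$, this implies $(iii)$.

$(iv)$ The interval $\sin(2I_d)$ has length $O(\rho\m^2)$ and distance $\sim\rho$ from $0$. Hence $|J_d(y)|\lesssim\ell$. The first integral is estimated by integrating the first bound in \eqref{tail}, with $|\sin c_d|\sim\rho$. By $(i)$, the interval $J_d(y)$ contributes $O(\ell(T\m)^{-1/2})=O(\rho^{-1}\l^{1/2})$.
\end{proof}

We record two consequences of \eqref{prod} and Lemma \ref{oned}. First,
\begin{align}\label{crude}
\|K_T\|_\infty\lesssim e^{-\eta T/2}\rho^{-1}(1+\l)^{1/2}\prod_{j<d}\min\{(T\m_j)^{-1/2},\rho^{1/3}T^{-1/3}\}.
\end{align}
Second, put
\begin{align*}
A=\prod_{j=1}^d(T\m_j)^{-1/2},\quad B=\rho^{-1}\prod_{j<d}(T\m_j)^{-1/2},\quad J(x)=\bigcap_{j=1}^dJ_j(x_j).
\end{align*}
By $(iii)$ and $(iv)$, the times $t\notin J(x)$ contribute $O(B)$ to \eqref{prod}. For $t\in J(x)$, define $\x(t)\in2Q$ by $x_j=t\sin\x_j(t)$. By $(i)$, $(ii)$ and $|J(x)|\lesssim\ell\leq T\m_j^2$, we obtain
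\begin{align}\label{rep}
K_T(x)=\int_{J(x)}e^{i\Phi(t)}g(t)\,dt+O(B),\quad\|g\|_*\lesssim A,
\end{align}
where $\Phi(t)=x\cdot\x(t)+t(h(\x(t))-E)$.

\section{Geometry of the Fermi surfaces}

At points where no $\cos\x_j$ vanishes, we write
\begin{gather*}
a_j=\cos\x_j,\quad b_j=\sin\x_j,\quad w_j=\tan^2\x_j,\quad a_*=\min_j|a_j|,\\
\k_k=\sum_{j=1}^da_jw_j^k,\quad\k=\k_1=\sum_{j=1}^d\Big(\frac1{a_j}-a_j\Big),\quad\Sigma_n=|h-E|+\sum_{k=1}^na_*^{2k}|\k_k|.
\end{gather*}
Up to sign, the Gaussian curvature of the Fermi surface is $a_1\cdots a_d\,\k\,|\nabla h|^{-d-1}$.

These functions govern the phase in \eqref{rep}. Along $\x(t)$ we have $t\pa_ta_j=a_jw_j$ and $t\pa_tw_j=-2w_j(1+w_j)$. Therefore
\begin{align}\label{Phi}
\Phi'=h-E,\quad t\Phi''=\k,\quad t\pa_t\k_k=(1-2k)\k_{k+1}-2k\k_k.
\end{align}
Thus $t^k\Phi^{(k+1)}$ is a non-zero multiple of $\k_k$ plus a linear combination of $\k_1,\dots,\k_{k-1}$. Since $a_*\sim\m\leq1$ on $2Q$, it follows that
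\begin{align}\label{Sigma}
\sum_{k=1}^{n+1}\ell^k|\Phi^{(k)}(t)|\sim\ell\,\Sigma_n(\x(t)).
\end{align}

\subsection{The set of small curvature}

For an admissible box $Q$, let
\begin{align*}
\Omega(\s,\tau)=\{\x\in2Q\mid|h(\x)-E|\leq\s,\ |\k(\x)|\leq\tau\}.
\end{align*}

\begin{lem}\label{sub}
Let $2\leq r\leq3$, or let $d\geq5$ and $2\leq r\leq4$. For $0<\s\leq\tau$, we have
\begin{align*}
|\Omega(\s,\tau)|\lesssim\s\tau\rho^{d-6}\Big(\frac{\rho^4}{\m\tau}\Big)^{2-\frac r2}\prod_{j=1}^d\m_j.
\end{align*}
\end{lem}

\begin{proof}
On $\Omega(\s,\tau)$, the function $\k+2h=\sum_j(a_j+1/a_j)$ is within $3\tau$ of $2E$. Take $\varphi\geq1_{[-3,3]}$ whose Fourier transform is bounded and supported in $[-1,1]$. Take $\tilde\chi_j$ adapted to $3I_j$ and equal to $1$ on $2I_j$. We majorize the indicator of $\Omega(\s,\tau)$ by $\varphi(\frac{h-E}\s)\varphi(\frac{\k+2h-2E}\tau)\prod_j\tilde\chi_j(\x_j)$. Fourier inversion gives
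\begin{align}\label{four}
|\Omega(\s,\tau)|\lesssim\s\tau\int_{|v|\leq1/\tau}\int_\re\prod_{j=1}^d|V_j(s,v)|\,ds\,dv,\quad V_j=\int e^{i\theta(\x)}\tilde\chi_j(\x)\,d\x,
\end{align}
where $\theta(\x)=s\cos\x+v(\cos\x+1/\cos\x)$. With $P=s-v\tan^2\x$, we have
\begin{align*}
\theta'=-P\sin\x,\quad\theta''=-P\cos\x+\frac{2(s-P)}{\cos\x}.
\end{align*}
Put $\Lambda=1+\rho^2\m|s|+\rho^4\m^{-1}|v|$. We claim that
\begin{align}\label{Vj}
\prod_{j=1}^d|V_j|\lesssim\Lambda^{-d/2}\prod_{j=1}^d|I_j|.
\end{align}

On $3I_d$ we have $\tan^2\x\sim\rho^2/\m^2$. If $|s|$ is much larger or much smaller than $\rho^2|v|/\m^2$, then $|I_d||\theta'|\sim\Lambda-1$ and $|I_d|^n|\theta^{(n)}|\lesssim\Lambda-1$ on $3I_d$. Integration by parts gives $|V_d|\lesssim|I_d|\Lambda^{-d/2}$, and \eqref{Vj} follows.

Now let $|s|\sim\rho^2|v|/\m^2$. Fix $j$, a point $\x\in3I_j$ and a small constant $c$. There are three possibilities.
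\begin{itemize}
\item If $|\sin\x|\leq c\rho$, then $|s-P|\leq|s|/10$ and $|\cos\x|$ is close to $1$. So $|\theta''|\gtrsim|s|\sim|s|/\m_j$.
\item If $|P|\leq|s|/4$, then $|\theta''|\geq|s|/|\cos\x|\sim|s|/\m_j$.
\item Otherwise $|\theta'|\gtrsim\rho|s|$.
\end{itemize}
In every case $|I_j||\theta'|+|I_j|^2|\theta''|\gtrsim\rho^2\m_j|s|\gtrsim\Lambda-1$. Lemma \ref{vdc} $(ii)$ gives $|V_j|\lesssim|I_j|\Lambda^{-1/2}$ for every $j$. This proves \eqref{Vj}.

We insert \eqref{Vj} into \eqref{four}, rescale $s$ and $v$, and integrate in $s$. With $v_0=\rho^4/(\m\tau)$, we get
\begin{align*}
|\Omega(\s,\tau)|\lesssim\s\tau\rho^{d-6}\Big(\prod_{j=1}^d\m_j\Big)\int_0^{v_0}(1+v)^{1-\frac d2}dv.
\end{align*}
For the stated values of $r$, the last integral is $O(v_0^{2-r/2})$.
\end{proof}

\begin{lem}\label{subaway}
For $\e>0$ there is $c_\e>0$ with the following property. If $\dist(E,\Th)\geq\e$, $\s\leq c_\e$ and $\tau\leq c_\e/\m$, then $|\Omega(\s,\tau)|\lesssim_\e\s\tau\prod_j\m_j$.
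\end{lem}

\begin{proof}
We first show that there is $c>0$ such that $\dist(h(\x),\Th)\geq\e/2$ and $a_*|\k(\x)|\leq c$ imply
\begin{align}\label{jac}
\Big|b_ib_j\Big(\frac{a_i}{a_j}-\frac{a_j}{a_i}\Big)\Big|\geq c\quad\text{for some }i\neq j.
\end{align}
Otherwise there is a sequence of points with $\dist(h,\Th)\geq\e/2$ along which $a_*\k$ and all the quantities in \eqref{jac} tend to $0$. We may assume that $|a_d|=a_*$ and that all $b_j$, $a_j$ and $a_d/a_j$ converge. Let $G$ be the set of $j$ with $\lim b_j\neq0$. If $G$ is non-empty, then $d\in G$, and $a_d/a_j$ tends to a sign $s_j$ for $j\in G$. Moreover,
\begin{align*}
0=\lim a_d\k=\lim\sum_jb_j^2\frac{a_d}{a_j}=(\lim b_d^2)\sum_{j\in G}s_j.
\end{align*}
So $|G|$ is even and $\sum_{j\in G}a_j\to0$; this is also true if $G$ is empty. The other $a_j$ tend to $\pm1$. Hence $\lim h\in\Th$, a contradiction.

If $c_\e$ is small, then \eqref{jac} holds at each point of $\Omega(\s,\tau)$. Consider the part where it holds for a given pair $i,j$, and fix the other variables. The Jacobian of $(\x_i,\x_j)\mapsto(h,\k)$ has modulus
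\begin{align*}
|b_ib_j(a_i^{-2}-a_j^{-2})|\gtrsim_\e(\m_i\m_j)^{-1}.
\end{align*}
The map has bounded multiplicity on this part, since $a_i+a_j\neq0$ and $1/a_i+1/a_j$ determine $\{a_i,a_j\}$. So the slice has area $O_\e(\m_i\m_j\s\tau)$. Integrating in the other variables finishes the proof.
\end{proof}

\subsection{Higher derivatives in dimensions three and four}

Part $(i)$ of the next lemma is a quantitative version of the computation in \cite[Appendix B]{T1}.

\begin{lem}\label{high}
Suppose $|a_1|\geq\dots\geq|a_d|>0$.

\noindent$(i)$ If $d=3$, then $\Sigma_2\gtrsim\dist(E,\Th)\,a_*^4/|a_1a_2a_3|$.

\noindent$(ii)$ If $d=4$ and $\dist(E,\Th)\geq\e$, then $\Sigma_4\gtrsim_\e a_*^4/|a_2|^3$.
\end{lem}

\begin{proof}
$(i)$ Let $\Pi=a_1a_2a_3$. The elementary symmetric functions of the numbers $1/a_j$ are $h+\k$, $h/\Pi$ and $1/\Pi$, and $\sum_ja_j^{-3}=\k_2+2\k+h$. Newton's formula for the sum of cubes gives
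\begin{align*}
(h^2-1)(3-h\Pi)=-\Pi\k_2+\k\big(\Pi(3h^2+3h\k+\k^2-2)-3h\big).
\end{align*}
The left hand side has modulus at least $|h^2-1|(3-|h|)\geq\dist(h,\Th)$. We also have $|\k|\lesssim a_*^{-1}$ and $|h|\leq3|a_1|\leq3|\Pi|a_*^{-2}$. Hence
\begin{align*}
\dist(h,\Th)\lesssim|\Pi|(|\k_2|+a_*^{-2}|\k|).
\end{align*}
Since $|\Pi|a_*^{-4}\geq1$, adding $|h-E|$ gives $\dist(E,\Th)\lesssim|\Pi|a_*^{-4}\Sigma_2$.

$(ii)$ Suppose that $\Sigma_4=o(a_4^4|a_2|^{-3})$ along a sequence of pairs $(\x,E)$ with $\dist(E,\Th)\geq\e$. In particular $\Sigma_4=o(|a_4|)$ and $h-E\to0$. We may assume that all $a_j$ converge and that $s_j=\lim a_4/a_j$ exists. Put $v_j=a_4^2w_j\in[0,1]$. For polynomials $P$ of degree at most four with bounded coefficients,
\begin{align}\label{mom}
\sum_{j=1}^4a_jP(v_j)-EP(0)=O(\Sigma_4).
\end{align}

Assume $\lim a_4\neq0$. The limit of the measure $\sum_ja_j\d_{v_j}-E\d_0$ is supported on at most five points, so it vanishes by \eqref{mom}. Thus, in the limit, the $a_j$ different from $\pm1$ cancel in pairs. This gives $\lim E\in\Th$, a contradiction.

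Assume $a_4\to0$. Since $0\in\Th$, we have $\lim a_1\neq0$, and so $s_1=0$. For $k=1,2$,
\begin{align*}
\sum_jb_j^{2k}(a_4/a_j)^{2k-1}=a_4^{2k-1}\k_k\to0,
\end{align*}
and $b_j^2\to1$ when $s_j\neq0$. Thus $1+s_2+s_3=1+s_2^3+s_3^3=0$. As $|s_2|\leq|s_3|$, this forces $s_2=0$ and $s_3=-1$. So $v_1,v_2\to0$ and $v_3,v_4\to1$.

Taking $P=v(v-v_1)(v-v_3)(v-v_4)$ in \eqref{mom}, we find $a_2^4w_2(w_2-w_1)\to0$. Since $w_1$ is bounded and $w_1\leq w_2$, it follows that $\lim a_2\neq0$ and that $w_1,w_2$ have a common limit $w$. Taking $P=v(v-v_3)(v-v_4)$, we find $w\lim(a_1+a_2)=0$. Hence $\lim E=\lim(a_1+a_2)\in\{0,\pm2\}$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{ker}}\label{secproof}

For $T=1$ all the claims follow from $|m_1|\lesssim\chi_Q$ and the Hausdorff--Young inequality, so let $T\geq2$. By \eqref{adm}, we have $\dist(h,\Th)\lesssim\rho^2$ on $Q$.

We first simplify the two statements whose constants depend on $\e$. If $|h-\z|\geq\e/4$ on $Q$, then \eqref{mT} shows that all norms of $K_T$ in question decay rapidly in $T$. Otherwise $|h(\x)-\z|<\e/4$ for some $\x\in Q$. So in those two statements we may assume
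\begin{align}\label{res}
\dist(E,\Th)\geq\e/2,\quad\dist(h(\x),\Th)\geq\e/2\ \text{ for some }\x\in Q,\quad\rho\gtrsim_\e1.
\end{align}

\noindent\textit{Proof of $(i)$.}
If $\rho\leq1/2$, then all $\m_j\sim1$, and \eqref{prod} and Lemma \ref{oned} $(i)$ give the bound $T^{1-d/2}$. Let $\rho\geq1/2$. If $\l\leq1$, then \eqref{crude} gives $T^{-(d-1)/3}$. If $\l\geq1$, then $\m\geq T^{-1/3}$, and \eqref{crude} gives $T^{1-d/2}\m^{2-d/2}$. This is at most $T^{1-d/2}$ for $d\leq4$ and at most $T^{-(d-1)/3}$ for $d\geq4$. Note that all these bounds hold with the extra factor $e^{-\eta T/2}$.

\medskip\noindent\textit{Proof of $(ii)$.}
By \eqref{rep}, \eqref{Sigma} and Lemma \ref{vdc} $(ii)$, for $n=2$ or $n=4$,
\begin{align}\label{sixth}
\|K_T\|_\infty\lesssim B+A\ell\big(\ell\inf_{2Q}\Sigma_n\big)^{-1/6}.
\end{align}

Let $d=3$ and $\e=\e(\z)$. If $\eta\geq\e/2$, the claim follows from the bound $T^{-1/2}e^{-\eta T/2}$ just proved. If $\rho^2\leq c\e$ with $c$ small, then $|h-\z|\geq\e/2$ on $Q$, and \eqref{mT} gives
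\begin{align*}
\|K_T\|_\infty\lesssim\rho^3T(T\e)^{-5/3}\lesssim\e^{-1/6}T^{-2/3}.
\end{align*}
So we may assume $\dist(E,\Th)\geq\e/2$ and $\rho^{-1/3}\lesssim\e^{-1/6}$. For $\l\leq1$, \eqref{crude} gives the bound $\rho^{-1/3}T^{-2/3}$. For $\l\geq1$, we have $B\leq(\rho T\m)^{-1}\leq\rho^{-1/3}T^{-2/3}$. By Lemma \ref{high} $(i)$, the second term in \eqref{sixth} is bounded by a constant times
\begin{align*}
A\ell\Big(\frac{\e T\m^6}{\m_1\m_2\m_3}\Big)^{-1/6}=\e^{-1/6}T^{-2/3}\frac\m{(\m_1\m_2\m_3)^{1/3}}\leq\e^{-1/6}T^{-2/3}.
\end{align*}

Let $d=4$. Since $0\in\Th$, \eqref{res} implies $\m_1\gtrsim_\e1$. For $\l\leq1$, \eqref{crude} gives the bound $T^{-1/2}T^{-2/3}=T^{-7/6}$. For $\l\geq1$, we have $B\lesssim_\e T^{-3/2}\m^{-1}\leq T^{-7/6}$. By Lemma \ref{high} $(ii)$, the second term in \eqref{sixth} is bounded by a constant times
\begin{align*}
A\ell(T\m^6\m_2^{-3})^{-1/6}\lesssim_\e T^{-7/6}(\m/\m_3)^{1/2}\leq T^{-7/6}.
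\end{align*}

\noindent\textit{Proof of $(iii)$ and $(iv)$.}
Let $2\leq r\leq4$. We estimate the measure of $G_s=\{x\in\re^d\mid|K_T(x)|>s\}$. Let $C_1$ be a large constant, which in $(iv)$ may depend on $\e$.

First let $s\leq C_1B$. We integrate the square of \eqref{mT} in $\x_d$, using $|\pa_{\x_d}h|\sim\rho$. Plancherel's theorem gives
\begin{align*}
\|K_T\|_2^2\lesssim T\rho^{-1}\prod_{j<d}|I_j|\sim T\rho^{d-2}\prod_{j<d}\m_j.
\end{align*}
By Chebyshev's inequality,
\begin{align}\label{low}
s^r|G_s|\leq(C_1B)^{r-2}\|K_T\|_2^2\lesssim C_1^{r-2}T^{d-\frac{r(d-1)}2}\rho^{d-r}\prod_{j<d}\m_j^{2-\frac r2}.
\end{align}

Next let $s>C_1B$ and suppose that $G_s$ is non-empty. Put $L=s/(C_0A)$, where $C_0$ is a large constant depending only on $d$. For $x\in G_s$, the integral in \eqref{rep} has modulus at least $s/2$. By Lemma \ref{vdc} $(i)$,
\begin{align*}
\big|\{t\in J(x)\mid|\Phi'(t)|\leq L^{-1},\ |\Phi''(t)|\leq L^{-2}\}\big|\geq L.
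\end{align*}
In particular $L\leq2T$ and $L\lesssim\ell$. By \eqref{Phi}, these times satisfy $\x(t)\in\Omega(\s,\tau)$ with
\begin{align*}
\s=L^{-1},\quad\tau=2TL^{-2}\geq\s.
\end{align*}
We integrate over $x\in G_s$. For fixed $t$ we substitute $x_j=t\sin\x_j$, whose Jacobian is comparable to $T^d\prod_j\m_j$. This gives
\begin{align}\label{level}
L|G_s|\lesssim T^{d+1}|\Omega(\s,\tau)|\prod_{j=1}^d\m_j.
\end{align}
If $r$ is as in Lemma \ref{sub}, we conclude that
\begin{align}\label{highlevel}
s^r|G_s|&\lesssim A^rL^{r-1}T^{d+1}\cdot\frac T{L^3}\,\rho^{d-6}\Big(\frac{\rho^4L^2}{\m T}\Big)^{2-\frac r2}\prod_{j=1}^d\m_j^2\nonumber\\
&=T^{d-\frac{r(d-1)}2}\rho^{d+2-2r}\prod_{j<d}\m_j^{2-\frac r2}.
\end{align}
For $r=\min\{4,\frac{d+2}2\}$, the powers of $\rho$ in \eqref{low} and \eqref{highlevel} are non-negative. For $d=5$, $r=4$ and $\rho\geq1/2$, they are bounded. This proves $(iii)$.

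For $(iv)$, take $r=4$ and assume \eqref{res}. Then \eqref{low} is $O_\e(T^{2-d})$. For $s>C_1B$, we have
\begin{align*}
L\geq\frac{C_1B}{C_0A}\geq\frac{C_1}{C_0}(T\m)^{1/2}.
\end{align*}
Hence $\tau\leq2(C_0/C_1)^2/\m$. As $L\lesssim\ell$, we also have $\s\lesssim\m^2\tau$. So Lemma \ref{subaway}, with $\e/2$ in place of $\e$, applies once $C_1$ is large. Then \eqref{level} yields
\begin{align*}
s^4|G_s|\lesssim_\e A^4L^3T^{d+1}\cdot TL^{-3}\prod_{j=1}^d\m_j^2=T^{2-d}.
\end{align*}
This completes the proof of Theorem \ref{ker}.\qed

\appendix

\section{Necessity of the conditions}\label{app}

Fix $(p,q)$ and put $\M(E)=\limsup_{\eta\downarrow0}\|R(E-i\eta)\|_{B(l^p,l^q)}$. By duality, the ranges in Theorem \ref{main} are invariant under $(\a,\b)\mapsto(1-\b,1-\a)$. So it is enough to prove one condition from each dual pair.

Let $\nu_E$ be the surface measure on $\{h=E\}$ divided by $|\nabla h|$. Let $\hat f\in C_c^\infty(\re^d)$ have small support, free of critical points of $h$. Then
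\begin{align*}
\E f(x)=\int e^{ix\cdot\x}\hat f(\x)\,d\nu_E(\x)
\end{align*}
is a constant times the pointwise limit of $(R(E-i\eta)-R(E+i\eta))f$ as $\eta\downarrow0$. By \eqref{transfer} and Fatou's lemma,
\begin{align}\label{ext}
\|\E f\|_{L^q}\lesssim\M(E)\|f\|_{L^p}.
\end{align}

\subsection{Knapp examples}

Examples of this kind appear in \cite{TT} and \cite{Ch}. Let $P$ be a small parallelepiped, and let $\hat f\geq0$ be an affine image of a fixed bump, equal to $1$ on $P$ and supported in $2P$. Then $\|f\|_p\sim|P|^{1-\a}$, and $|\E f|\gtrsim\nu_E(P)$ on a set of measure $\sim|P|^{-1}$. Hence
\begin{align*}
\M(E)\gtrsim\nu_E(P)|P|^{\a-\b-1}.
\end{align*}
We use three choices of $P$, with $\d\to0$.

First, let $E\in(-d,d)$ be at distance $\d^2$ from a threshold. Then $\{h=E\}$ contains a point at distance $\sim\d$ from a critical point. For the cube of side $c\d$ around it, $\nu_E(P)\sim\d^{d-2}$. So $\M(E)\gtrsim\d^{d(\a-\b)-2}$. This shows that $\a-\b\geq2/d$ is necessary in Theorem \ref{main} $(ii)$, and that the exponent in Theorem \ref{conj} is optimal.

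Second, let $E=0$ and $\x_j=\frac\pi2+\theta_j$, so that $h=-\sum_j\theta_j+O(|\theta|^3)$. Take
\begin{align*}
P=\Big\{|\theta_j|\leq\d\ (j<d),\ \Big|\sum_j\theta_j\Big|\leq C\d^3\Big\}.
\end{align*}
Then $\nu_0(P)\sim\d^{d-1}$ and $|P|\sim\d^{d+2}$. So $\M(0)<\infty$ requires $\a-\b\geq3/(d+2)$. For odd $d$, the energy $E=0$ is not a threshold, and this condition is necessary for \eqref{away} too.

Third, let $d=4$, $E=\frac12$ and $\x=(\frac\pi3,\frac\pi2,\frac\pi2,\frac\pi2)+\theta$. Take
\begin{align*}
P=\big\{|\theta_1|\leq\d^{3/2},\ |\theta_2|\leq\d,\ |\theta_3|\leq\d,\ |\tfrac{\sqrt3}2\theta_1+\theta_2+\theta_3+\theta_4|\leq C\d^3\big\}.
\end{align*}
Then $\nu_E(P)\sim\d^{7/2}$ and $|P|\sim\d^{13/2}$. So \eqref{away} requires $\a-\b\geq6/13$, that is, $p\leq26/19$ when $q=p'$.

\subsection{Decay at infinity}

Take $E=0$ and write a small piece of $\{h=0\}$ as a graph over $\x'=(\x_1,\dots,\x_{d-1})$. For a bump $\hat f\geq0$ on this piece, $\|\E f(\cdot,x_d)\|_{L^2(\re^{d-1})}$ is a positive constant. By non-stationary phase, half of this norm lies in $|x'|\leq C|x_d|$ when $|x_d|$ is large. For $2\leq q<\infty$, H\"older's inequality gives
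\begin{align*}
\|\E f(\cdot,x_d)\|_q^q\gtrsim|x_d|^{-(d-1)(\frac q2-1)}.
\end{align*}
Thus $\E f\notin L^{2d/(d-1)}$. As $\E f$ is bounded, $\M(0)<\infty$ requires $\b<\frac{d-1}{2d}$. This completes the proof of Theorem \ref{main} $(i)$.

\subsection{The hyperbolic thresholds}

We may assume $2<q<\infty$, since the first inequality in \eqref{c2} is strict when $\b=0$ and $\a\geq2/d$. Let $E=d-2$ and $\x^0=(0,\dots,0,\pi)$. For small $\rho>0$, one sheet of $\{h=E\}$ is given by $\x=\x^0+\rho(\theta,\omega_\rho(\theta))$, where $\theta\in\re^{d-1}$ is close to $e_1$ and
\begin{align*}
\omega_\rho(\theta)=\frac2\rho\arcsin\Big(\sum_{j<d}\sin^2\frac{\rho\theta_j}2\Big)^{1/2}=|\theta|+O(\rho^2)\quad\text{in }C^\infty.
\end{align*}
Let $\hat f\geq0$ be a fixed bump with small support and $\hat f(e_1,1)=1$. Put $\hat f_\rho(\x)=\hat f((\x-\x^0)/\rho)$. Then $\|f_\rho\|_p\sim\rho^{d(1-\a)}$ and $|\E f_\rho(x)|=\rho^{d-2}|v_\rho(\rho x)|$, where
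\begin{align*}
v_\rho(y,t)=\int e^{i(y\cdot\theta+t\omega_\rho(\theta))}g_\rho(\theta)\,d\theta.
\end{align*}
Here $g_\rho$ is bounded in $C_c^\infty(\re^{d-1}\setminus\{0\})$ and $\|g_\rho\|_2\sim1$.

For $1\leq t\leq\rho^{-2}$, we can absorb $e^{it(\omega_\rho-|\theta|)}$ into the amplitude. The standard estimate for the wave kernel then gives
\begin{align*}
|v_\rho(y,t)|\lesssim t^{-\frac{d-2}2}(1+||y|-t|)^{-d}.
\end{align*}
So $\|v_\rho(\cdot,t)\|_1\lesssim t^{(d-2)/2}$, while $\|v_\rho(\cdot,t)\|_2\sim1$. By H\"older's inequality, $\|v_\rho(\cdot,t)\|_q\gtrsim t^{-(d-2)(1/2-\b)}$. Therefore
\begin{align}\label{cone}
\frac{\|\E f_\rho\|_q}{\|f_\rho\|_p}\gtrsim\rho^{d(\a-\b)-2}\Big(\int_1^{\rho^{-2}}t^{-(d-2)(\frac q2-1)}dt\Big)^\b\gtrsim\rho^{d\a-(3d-2)\b+d-4}.
\end{align}
By \eqref{ext}, the first inequality in \eqref{c2} is necessary. If it is an equality and $\a-\b=2/d$, then $\b=\frac{d-2}{2(d-1)}$. The middle expression in \eqref{cone} is then comparable to $|\log\rho|^\b$, so that $\M(E)=\infty$. This last obstruction is the one found in \cite{JKL} for the exact cone.

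For $d=3$, \eqref{c2} gives $7\b\leq3\a-1$. Hence $\b<2/7$ unless $(p,q)=(1,7/2)$. Suppose that $\M(E)<\infty$ for this pair. Let $\hat F$ be a bump with small support which equals $1$ near $\x^0$, and put $G_\eta=(R(E-i\eta)-R(E+i\eta))F$. By \eqref{transfer}, $\limsup_{\eta\downarrow0}\|G_\eta\|_q<\infty$. For small dyadic $\rho$, the functions $\hat f_\rho$ have disjoint supports and $\|f_\rho\|_1\sim1$. Interpolation between $L^2$ and $L^\infty$ gives
\begin{align*}
\sum_\rho\|f_\rho*G_\eta\|_q^q\lesssim\|G_\eta\|_q^q.
\end{align*}
Letting $\eta\downarrow0$, we obtain $\sum_\rho\|\E f_\rho\|_q^q<\infty$. But each term is $\gtrsim1$ by \eqref{cone}. This contradiction completes the proof of Theorem \ref{main} $(ii)$.

\begin{thebibliography}{99}

\bibitem{BS} J.-G. Bak, A. Seeger, Extensions of the Stein--Tomas theorem. Math. Res. Lett. 18 (2011), 767--781.

\bibitem{B} J. Bourgain, Estimations de certaines fonctions maximales. C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

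\bibitem{Ch} Y. Chen, Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions. Preprint (2026), arXiv:2608.25458.

\bibitem{CS} J.-C. Cuenin, R. Schippa, Fourier transform of surface-carried measures of two-dimensional generic surfaces and applications. arXiv:2107.13400.

\bibitem{ES} L. Erd\H os, M. Salmhofer, Decay of the Fourier transform of surfaces with vanishing curvature. Math. Z. 257 (2007), 261--294.

\bibitem{G} S. Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg--Landau equation. Math. Ann. 328 (2004), 1--25.

\bibitem{IM} I. A. Ikromov, D. M\"uller, Uniform estimates for the Fourier transform of surface carried measures in $\re^3$ and an application to Fourier restriction. J. Fourier Anal. Appl. 17 (2011), 1292--1332.

\bibitem{JKL} E. Jeong, Y. Kwon, S. Lee, Uniform Sobolev inequalities for second order non-elliptic differential operators. Adv. Math. 302 (2016), 323--350.

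\bibitem{KRS} C. E. Kenig, A. Ruiz, C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators. Duke Math. J. 55 (1987), 329--347.

\bibitem{KM} E. L. Korotyaev, J. S. M\o ller, Weighted estimates for the Laplacian on the cubic lattice. Ark. Mat. 57 (2019), 397--428.

\bibitem{S} E. M. Stein, Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals. Princeton University Press, 1993.

\bibitem{SW} E. M. Stein, G. Weiss, Introduction to Fourier analysis on Euclidean spaces. Princeton University Press, 1971.

\bibitem{TT} Y. Tadano, K. Taira, Uniform bounds of discrete Birman--Schwinger operators. Trans. Amer. Math. Soc. 372 (2019), 5243--5262.

\bibitem{T1} K. Taira, Uniform resolvent estimates for the discrete Schr\"odinger operator in dimension three. J. Spectr. Theory 11 (2021), 1831--1855; arXiv:2005.09366.

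\bibitem{T2} K. Taira, Limiting absorption principle on $L^p$-spaces and scattering theory. arXiv:1904.00505.

\end{thebibliography}
\end{document}
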